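\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ui}{\underline{i}}
\newcommand{\ud}{\underline{d}}
\newcommand{\node}{\underline{\theta}^{q^{\underline{k}}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[The structure of trivial multiple zeta values]{An elementary proof of the structure theorem for trivial multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

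\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gezmi\c{s} and Pellarin describing the module of {\em trivial multiple zeta values in Tate algebras} in fewer than $q$ variables. The tools are Newton's interpolation, one partial fraction decomposition and one congruence. On the way we recover their isomorphism between multiple zeta values and multiple polylogarithms. We also find that the multiple zeta values in these variables form a free module over Thakur's multiple zeta values, with the trivial ones as a direct summand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $\CC_\infty$ be the completion of an algebraic closure of $\FF_q((\frac1\theta))$, with absolute value $|\cdot|$. For the whole paper we fix a set $\Sigma$ of positive integers such that
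$$|\Sigma|<q,$$
together with variables $t_j$ and $X_j$ for $j\in\Sigma$. An {\em array} is a matrix
\begin{equation}\label{array}
\cC=\begin{pmatrix}U_1&\cdots&U_r\\ n_1&\cdots&n_r\end{pmatrix},\qquad r\geq0,
\end{equation}
where the $U_i$ are disjoint, possibly empty, subsets of $\Sigma$ and the $n_i$ are positive integers. Its {\em depth} is $r$, its {\em weight} is $\sum_in_i$ and its {\em type} is $\bigsqcup_iU_i$. It determines a {\em multiple zeta value} and a {\em multiple polylogarithm}
$$\zeta_A(\cC)=\sum\prod_{i=1}^r\frac{\prod_{j\in U_i}a_i(t_j)}{a_i^{n_i}},\qquad
\lambda_A(\cC)=\sum\prod_{i=1}^r\frac{\prod_{j\in U_i}X_j^{q^{\deg a_i}}}{a_i^{n_i}}.$$
Both sums run over the monic $a_1,\ldots,a_r\in A$ with $\deg a_1>\cdots>\deg a_r$. They converge for the Gauss norm, and they equal $1$ if $r=0$. We write $\cZ_{n,U}$ for the $\FF_p$-span of the $\zeta_A(\cC)$ of weight $n$ and type $U$, $\cZ_{n,U}(K)$ for their $K$-span, and $\cZ_U(K)=\sum_n\cZ_{n,U}(K)$. The spaces $\cL_{n,U}$, $\cL_{n,U}(K)$ and $\cL_U(K)$ are built in the same way from the $\lambda_A(\cC)$.

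The values of type $\emptyset$ are Thakur's multiple zeta values. Thakur showed in \cite{THA} that $\cZ_\emptyset(K)$ is an algebra, and Chang showed in \cite{CHA}, by transcendence methods, that the weight is a grading of it. The variables $t_j$ were brought in by Pellarin, who proved that the $\zeta_A(\cC)$ are entire functions and that they satisfy a sum-shuffle formula \cite{PEL,PEL1}. In \cite{GP}, Gezmi\c{s} and Pellarin call $f\in\cZ_\Sigma(K)$ {\em trivial} if it vanishes at all but finitely many of the points
$$\node=(\theta^{q^{k_j}}:j\in\Sigma),\qquad\uk=(k_j)\in\NN^\Sigma.$$
We denote by $\cZ^{\triv}_{n,\Sigma}(K)$ and $\cZ^{\triv}_\Sigma(K)$ the sets of trivial elements of $\cZ_{n,\Sigma}(K)$ and $\cZ_\Sigma(K)$. The main theorem of \cite{GP}, which is Theorem C below, determines these spaces. It is used there to produce linear relations among Thakur's values.

The proof in \cite{GP} goes through two maps $\cF_\Sigma$ and $\mathcal{E}_\Sigma$, which are shown to be equal and injective. Their study involves the sum-shuffle formula, divided derivatives of a formula of Perkins \cite{PER}, and growth estimates drawn from the work of Pellarin and Perkins \cite{PP}. Le and Nguyen \cite{LN} later corrected a power sum formula in this argument and reproved \cite[Corollary 5.4]{GP}. They then applied the main theorem to disprove the injectivity conjecture \cite[Conjecture 6.15]{GP}.

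Our purpose is to prove the main theorem directly from the definitions. The only result we quote is Chang's, in \S\ref{gradings}. It serves only to say that the sum over the weights is direct, a statement which for $\Sigma=\emptyset$ is Chang's theorem itself. The proof has three ingredients, presented here in the order of the sections.

\subsubsection*{First ingredient}
The points $\theta^{q^k}$ are the nodes of the Newton basis $b_d(t)=\prod_{k<d}(t-\theta^{q^k})$. In \S\ref{newton} we recall that a convergent series $f=\sum_{\ud}f_{\ud}\prod_jb_{d_j}(t_j)$ is determined by its values at the points $\node$. For such a series, the map of \cite[\S5]{GP} is simply
$$\cF_\Sigma(f)=\sum_{\ud\in\NN^\Sigma}f_{\ud}\prod_{j\in\Sigma}X_j^{q^{d_j}}.$$

\subsubsection*{Second ingredient}
In \S\ref{sums} we replace the $\zeta_A(\cC)$ by simpler sums $L(\cC)$. These are Newton series by construction, and they multiply like the classical multiple harmonic sums. A partial fraction decomposition shows that the change of generators is unitriangular. This gives at once the next result, which is \cite[Theorems A and 5.2]{GP}.

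\medskip

\noindent{\bf Theorem A.} {\em For all $n$, the map $\cF_\Sigma$ sends $\cZ_{n,\Sigma}$ bijectively onto $\cL_{n,\Sigma}$. It induces an isomorphism of graded $\cZ_\emptyset(K)$-modules $\cZ_\Sigma(K)\rightarrow\cL_\Sigma(K)$.}

\subsubsection*{Third ingredient}
If $U_1\neq\emptyset$, the Newton coefficients of $L(\cC)$ lie in $K$. In \S\ref{free} we read the weight of $\cC$ on these coefficients, by reduction modulo primes of $A$ of large degree. As a consequence, $\cZ_\Sigma(K)$ is a free $\cZ_\emptyset(K)$-module (Theorem \ref{basis}). It remains to notice, in \S\ref{trivial}, that the trivial elements are spanned by a part of a basis. For $k\in\NN$ and $\uk\in\NN^\Sigma$ we set
$$\xi_k(t_j)=\zeta_A\begin{pmatrix}\{j\}&\emptyset&\cdots&\emptyset\\ 1&q-1&\cdots&q^{k-1}(q-1)\end{pmatrix},\qquad
\xi_{\uk}=\prod_{j\in\Sigma}\xi_{k_j}(t_j),\qquad w(\uk)=\sum_{j\in\Sigma}q^{k_j}.$$
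The array has depth $k+1$ and weight $q^k$; thus $\xi_0(t_j)=\zeta_A\binom{\{j\}}{1}$. Let $\tau$ raise the coefficients of a power series in the $t_j$ to the $q$-th power, and put $\tau_\Sigma(f)=\tau(f)\prod_{j\in\Sigma}(t_j-\theta)$. Let $K[\boldsymbol\tau]$ be the skew polynomial ring in which $\boldsymbol\tau c=c^q\boldsymbol\tau$. The main theorem \cite[Theorems C and 6.10]{GP} is as follows.

\medskip

\noindent{\bf Theorem C.} {\em The following properties hold.
\begin{enumerate}
\item The $\xi_{\uk}$, $\uk\in\NN^\Sigma$, form a basis of the $\cZ_\emptyset(K)$-module $\cZ^{\triv}_\Sigma(K)$, and for all $n$,
$$\cZ^{\triv}_{n,\Sigma}(K)=\bigoplus_{w(\uk)\leq n}\cZ_{n-w(\uk),\emptyset}(K)\,\xi_{\uk}.$$
\item Multiplication is an isomorphism $\bigotimes_{j\in\Sigma}\cZ^{\triv}_{\{j\}}(K)\rightarrow\cZ^{\triv}_\Sigma(K)$, the tensor product being over $\cZ_\emptyset(K)$.
\item The rule $\boldsymbol\tau f=\tau_\Sigma(f)$ makes $\cZ^{\triv}_\Sigma(K)$ a left $K[\boldsymbol\tau]$-module, and $\boldsymbol\tau$ maps $\cZ^{\triv}_{n,\Sigma}(K)$ into $\cZ^{\triv}_{qn,\Sigma}(K)$.
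\item For $j\in\Sigma$, the element $\zeta_A\binom{\{j\}}{1}$ freely generates $\cZ^{\triv}_{\{j\}}(K)$ for the two module structures; that is, the $\boldsymbol\tau^k\zeta_A\binom{\{j\}}{1}$, $k\geq0$, are a basis over $\cZ_\emptyset(K)$.
\item The weight is a grading: $\cZ^{\triv}_\Sigma(K)=\bigoplus_n\cZ^{\triv}_{n,\Sigma}(K)$.
\end{enumerate}}

\medskip

In \S\ref{relations} we deduce the linear relations of \cite[Theorem B]{GP}.

\subsubsection*{Remark: what is borrowed}
The Newton basis, the idea of a triangular change of generators and the interpolation of a trivial element by the $\xi_{\uk}$ are all taken from \cite{GP}. The formulas (\ref{e-coeff}) and (\ref{xi-newton}) are essentially \cite[Lemmas 6.11 and 6.12]{GP}. The identity (\ref{generating}) is a version for monic polynomials of \cite[Proposition 2.17]{PER}; see also \cite{LN} for a power sum formula with the same purpose. In type $\emptyset$ the $L(\cC)$ are values of Chang's Carlitz multiple polylogarithms. That these span the same spaces as Thakur's values was proved over $K$ in \cite{CCM,IKLNP}, and over $\FF_q$ by Im, Kim and Ngo Dac \cite[Theorem 3.1]{IKN}, who use the sum-shuffle formula. Lemma \ref{spanning} imitates the harmonic regularisation of the classical multiple zeta values \cite{IKZ}. The simplification comes from working with the $L(\cC)$ throughout and from Lemma \ref{direct}. With these, the sum-shuffle formula, the divided derivatives, the estimates drawn from \cite{PP} and the map $\mathcal{E}_\Sigma$ are no longer needed, and (1)--(4) require no transcendence theory.

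\subsection{General notation}
\begin{itemize}
\item $\NN=\{0,1,2,\ldots\}$, and $|\uk|=\sum_jk_j$. Tuples are ordered componentwise.
\item $A^+_d$ is the set of monic elements of $A$ of degree $d$.
\item $l_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ and $D_d=\prod_{i=0}^{d-1}(\theta^{q^d}-\theta^{q^i})$.
\item $b_d(t)=\prod_{i=0}^{d-1}(t-\theta^{q^i})$ and $B_d(U)=\prod_{j\in U}b_d(t_j)$.
\item $\epsilon_{d,k}=D_k^{-1}l_{d-k}^{-q^k}$ if $0\leq k\leq d$, and $\epsilon_{d,k}=0$ if $k>d$.
\end{itemize}
We omit the first row of an array of type $\emptyset$.

\section{Newton series}\label{newton}

A {\em Newton series} is a function $\CC_\infty^\Sigma\rightarrow\CC_\infty$ of the form
$$f=\sum_{\ui\in\NN^\Sigma}f_{\ui}\prod_{j\in\Sigma}b_{i_j}(t_j),\qquad f_{\ui}\in\CC_\infty,$$
where the terms tend to zero uniformly on bounded sets. Such a function is entire.

\begin{Lemma}\label{unique}
The coefficients of a Newton series $f$ are given by
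$$f_{\ud}=\sum_{\uk\leq\ud}f(\node)\prod_{j\in\Sigma}\epsilon_{d_j,k_j}.$$
In particular they are unique, and $f$ is determined by the values $f(\node)$.
\end{Lemma}

\begin{proof}
Since $b_i(\theta^{q^k})=0$ for $i>k$, only the terms of $f$ with $\ui\leq\ud$ contribute to the right-hand side. So it suffices to show that $\sum_{k\leq d}\epsilon_{d,k}b_i(\theta^{q^k})$ is $1$ for $i=d$ and $0$ for $i<d$. We have $\epsilon_{d,k}^{-1}=\prod_{0\leq s\leq d,\,s\neq k}(\theta^{q^k}-\theta^{q^s})$. By Lagrange's formula, our sum is therefore the coefficient of $t^d$ in $b_i(t)$.
\end{proof}

\subsection{Carlitz's polynomials}
We need a few classical facts from \cite{CAR}, which follow from the lemma. Put $E_d(z)=\sum_k\epsilon_{d,k}z^{q^k}$ and $e_d(z)=l_dE_d(z)$, so that $e_d$ has degree $q^d$ and $e_d\equiv z\pmod{z^q}$. For $a\in A$ we have $a(\theta^{q^k})=a^{q^k}$, hence
\begin{equation}\label{a-newton}
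a(t)=\sum_{i\geq0}E_i(a)b_i(t).
\end{equation}
In particular, if $\deg a\leq d$ then $E_d(a)\in\FF_q$ is the coefficient of $\theta^d$ in $a$. It follows that
\begin{equation}\label{e-rec}
e_{d+1}=l_d(E_d-E_d^q)=e_d-l_d^{1-q}e_d^q.
\end{equation}
Indeed, the difference of the first two members has degree at most $q^{d+1}$, it vanishes at the $q^{d+1}$ elements of $A$ of degree at most $d$, and its zero at $0$ is multiple.

\section{Multiple sums}\label{sums}

For $U\subset\Sigma$, $n\geq1$ and $d\geq0$ we consider the three polynomials
$$S_d\binom Un=\sum_{a\in A_d^+}\frac{\prod_{j\in U}a(t_j)}{a^n},\qquad
S_d^\dag\binom Un=S_d(n)B_d(U),\qquad
L_d\binom Un=\frac{B_d(U)}{l_d^n}.$$
If $T$ is one of the symbols $S,S^\dag,L$ and $\cC$ is as in (\ref{array}), we set
$$T_{<d}(\cC)=\sum_{d>d_1>\cdots>d_r\geq0}T_{d_1}\binom{U_1}{n_1}\cdots T_{d_r}\binom{U_r}{n_r},$$
which is $1$ for all $d\geq0$ if $r=0$. Let $\cH_{n,U}$ be the $\FF_p$-span of the sequences $(L_{<d}(\cC))_{d\geq0}$ with $\cC$ of weight $n$ and type $U$. We write $\cD\prec\cC$ if $\cD$ and $\cC$ have the same weight and type and the second row of $\cD$ is lexicographically smaller than that of $\cC$. The main point of this section is:

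\begin{Proposition}\label{triangular}
Let $T$ be $S$ or $S^\dag$. For every array $\cC$ there are $\alpha_\cD\in\FF_p$ such that
$$T_{<d}(\cC)=L_{<d}(\cC)+\sum_{\cD\prec\cC}\alpha_\cD L_{<d}(\cD),\qquad d\geq0.$$
\end{Proposition}

\subsection{The sums $L_{<d}$}
Clearly $L_d\binom UmL_d\binom Vn=L_d\binom{U\sqcup V}{m+n}$. If $\cC$ and $\cC'$ have disjoint types, sorting the summation indices thus gives the usual rule
\begin{equation}\label{stuffle}
L_{<d}(\cC)L_{<d}(\cC')=\sum_\cD L_{<d}(\cD).
\end{equation}
There is one term for each way of interleaving the columns of $\cC$ and $\cC'$, keeping the order within each array, where a column $\binom Um$ of $\cC$ may merge with a column $\binom Vn$ of $\cC'$ into $\binom{U\sqcup V}{m+n}$. Hence, for disjoint $U$ and $V$:
\begin{itemize}
\item[(a)] $\cH_{m,U}\cH_{n,V}\subset\cH_{m+n,U\sqcup V}$.
\item[(b)] If $h\in\cH_{n,V}$ and $m\geq1$, the sequence $d\mapsto\sum_{i<d}L_i\binom Umh(i)$ lies in $\cH_{m+n,U\sqcup V}$. By definition, it is a combination of sequences $L_{<d}(\cD)$ in which $\cD$ has first column $\binom Um$.
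\end{itemize}
By (\ref{e-rec}) we have $e_d=z-\sum_{i<d}l_i^{1-q}e_i^q$. Comparing the coefficients of $z^{q^k}$, by induction on $k$, we find
\begin{equation}\label{e-coeff}
e_d(z)=\sum_{k\geq0}(-1)^kL_{<d}\big(q-1,q(q-1),\ldots,q^{k-1}(q-1)\big)z^{q^k}.
\end{equation}
So, for $N\geq1$, the coefficient of $z^N$ in $e_d$, as a sequence in $d$, lies in $\cH_{N-1,\emptyset}$. By (b), the coefficient of $z^N$ in
$$P_{d,j}(z):=\sum_{i<d}b_i(t_j)E_i(z)=\sum_{i<d}L_i\binom{\{j\}}{1}e_i(z)$$
lies in $\cH_{N,\{j\}}$. Both $e_d$ and $P_{d,j}$ vanish at $z=0$.

\subsection{A generating series for power sums}

\begin{Lemma}\label{depth-one}
For $U\subset\Sigma$ and $n\geq1$ there are sequences $h_{m,V}\in\cH_{n-m,U\setminus V}$ such that
\begin{equation}\label{expansion}
S_d\binom Un=L_d\binom Un+\sum_{m=1}^{n-1}\sum_{V\subset U}L_d\binom Vmh_{m,V}(d),\qquad d\geq0.
\end{equation}
Moreover, $S_d(n)=l_d^{-n}$ for $n\leq q$.
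\end{Lemma}

\begin{proof}
Let $Q(z)=\prod_{j\in U}(b_d(t_j)+P_{d,j}(z))$. By (\ref{a-newton}), $Q(a)=\prod_{j\in U}a(t_j)$ for $a\in A_d^+$. The degree of $Q$ in $z$ is at most $|U|q^{d-1}<q^d$. The polynomial $l_d-e_d(z)$ has degree $q^d$ and derivative $-1$, and its roots are the $q^d$ elements of $A^+_d$. Decomposing in partial fractions, we get
\begin{equation}\label{generating}
\frac{Q(z)}{l_d-e_d(z)}=\sum_{a\in A_d^+}\frac{Q(a)}{a-z}=\sum_{n\geq1}S_d\binom Unz^{n-1}.
\end{equation}
The left-hand side also expands as
$$\sum_{m\geq1}\sum_{V\subset U}L_d\binom Vm\,e_d(z)^{m-1}\prod_{j\in U\setminus V}P_{d,j}(z).$$
Let $h_{m,V}(d)$ be the coefficient of $z^{n-1}$ in $e_d^{m-1}\prod_{j\in U\setminus V}P_{d,j}$. For $m<n$, property (a) shows that $h_{m,V}\in\cH_{n-m,U\setminus V}$. For $m\geq n$ this coefficient is $0$, except that $h_{n,U}=1$. This proves (\ref{expansion}). The last assertion is (\ref{generating}) for $U=\emptyset$, read modulo $z^q$.
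\end{proof}

\begin{proof}[Proof of Proposition \ref{triangular}]
If we take (\ref{expansion}) for the empty set and multiply it by $B_d(U)$, we see that $S_d^\dag\binom Un$ also has an expansion of the form (\ref{expansion}). We argue by induction on the depth, the case of depth $0$ being clear. Let $\cC'$ be $\cC$ without its first column. In
$$T_{<d}(\cC)=\sum_{i<d}T_i\binom{U_1}{n_1}T_{<i}(\cC')$$
we expand the first factor by (\ref{expansion}) and the second by the induction hypothesis. The term $L_i\binom{U_1}{n_1}$ contributes $L_{<d}(\cC)$, plus arrays made of the column $\binom{U_1}{n_1}$ followed by some $\cD'\prec\cC'$. By (a) and (b), the other terms contribute arrays with the weight and type of $\cC$ whose second row starts with some $m<n_1$. All these arrays are $\prec\cC$.
\end{proof}

\subsection{The spaces $\cZ_{n,\Sigma}$ and $\cL_{n,\Sigma}$}
Let $R>0$. For $|t|\leq R$ we have $|b_d(t)|\leq\prod_{i<d}\max(R,|\theta|^{q^i})\leq c\,|l_d|^{1/q}$, where $c$ depends on $R$ only. Also $|S_d(n)|\leq|l_d|^{-1}$ by (\ref{expansion}), because the sequences in $\cH_{m,\emptyset}$ are bounded by $1$. As $|U|\leq q-1$, both $L_d\binom Un$ and $S_d^\dag\binom Un$ are bounded by $c^{|U|}|l_d|^{-1/q}$ on the polydisc of radius $R$. Hence the terms of the multiple series
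$$L(\cC):=\lim_{d\to\infty}L_{<d}(\cC),\qquad\zeta_A^\dag(\cC):=\lim_{d\to\infty}S^\dag_{<d}(\cC)$$
tend to zero uniformly on bounded sets. The absolute value being ultrametric, we may group the terms freely, and so $L(\cC)$ and $\zeta_A^\dag(\cC)$ are Newton series.

\begin{Corollary}\label{span}
The $\FF_p$-space $\cZ_{n,U}$ is spanned by the $L(\cC)$ of weight $n$ and type $U$, and also by the $\zeta_A^\dag(\cC)$ of weight $n$ and type $U$. Its elements are Newton series, and $\cZ_{m,U}\cZ_{n,V}\subset\cZ_{m+n,U\sqcup V}$ for disjoint $U,V\subset\Sigma$.
\end{Corollary}

\begin{proof}
Let $d\to\infty$ in Proposition \ref{triangular} and in (\ref{stuffle}). There are finitely many arrays of given weight and type, and a unitriangular matrix is invertible.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{unique}, $\cF_\Sigma$ is well defined on Newton series and agrees with the map of \cite[\S5]{GP}. It is $\CC_\infty$-linear and injective. For $\cC$ of type $\Sigma$, the definitions give $\cF_\Sigma(\zeta_A^\dag(\cC))=\lambda_A(\cC)$. We conclude by Corollary \ref{span}. That the sums over the weights are direct is shown in \S\ref{gradings}.
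\end{proof}

\section{A basis of the module $\cZ_\Sigma(K)$}\label{free}

In this section $\Sigma\neq\emptyset$. We say that an array (\ref{array}) is {\em anchored} if $U_1\neq\emptyset$. Let $\cV_m$ be the $K$-span of the $L(\cC)$ with $\cC$ anchored, of weight $m$ and type $\Sigma$. For such an array, the Newton coefficient of index $\ui\in\NN^\Sigma$ is
\begin{equation}\label{coefficient}
L(\cC)_{\ui}=\sum l_{d_1}^{-n_1}\cdots l_{d_r}^{-n_r},
\end{equation}
summed over the $d_1>\cdots>d_r\geq0$ such that $d_s=i_j$ whenever $j\in U_s$. Since $d_1$ is prescribed, the sum is finite. Thus the elements of $\cV_m$ have their Newton coefficients in $K$.

\begin{Theorem}\label{basis}
For each $m\geq1$ let $\mathcal{B}_m$ be any $K$-basis of $\cV_m$. The family $\bigsqcup_m\mathcal{B}_m$ is linearly independent over $\CC_\infty$, and for all $n$,
$$\cZ_{n,\Sigma}(K)=\bigoplus_{m\leq n}\bigoplus_{v\in\mathcal{B}_m}\cZ_{n-m,\emptyset}(K)\,v.$$
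\end{Theorem}

The proof rests on two lemmas.

\begin{Lemma}\label{spanning}
We have $\cZ_{n,\Sigma}(K)=\sum_{m\leq n}\cZ_{n-m,\emptyset}(K)\cV_m$.
\end{Lemma}

\begin{proof}
By Corollary \ref{span} it suffices to show that the right-hand side contains every $L(\cC)$ of weight $n$ and type $\Sigma$. Write $\cC$ as a concatenation $(\cC',\cC'')$, with $\cC'$ of type $\emptyset$ and $\cC''$ anchored. We use induction on the depth $s$ of $\cC'$. The product $L(\cC')L(\cC'')$ lies in the right-hand side. In its expansion (\ref{stuffle}), one term is $L(\cC)$. In every other term the first column of $\cC''$, merged or not, is preceded by fewer than $s$ columns, so the induction hypothesis applies.
\end{proof}

\begin{Lemma}\label{direct}
The sum of the spaces $\cV_m$ is direct.
\end{Lemma}

\begin{proof}
Let $\wp\in A$ be irreducible of degree $N$. Congruences are taken in the localisation of $A$ at $\wp$. Recall that $\wp$ divides $\theta^{q^s}-\theta$ if and only if $N$ divides $s$. Hence $\wp\mid l_N$, and for $0\leq d<N$ we have $\wp\nmid l_d$ and $l_{N+d}/l_N=\prod_{s=1}^d(\theta-\theta^{q^{N+s}})\equiv l_d$. Therefore
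\begin{equation}\label{l-congruence}
\frac{l_N}{l_d}\equiv0,\qquad\frac{l_N}{l_{N+d}}\equiv\frac1{l_d}\pmod\wp,\qquad0\leq d<N.
\end{equation}
Fix $\ui\in\NN^\Sigma$ and put $\ui+N=(i_j+N)_j$. We claim that for every $f\in\cV_m$,
\begin{equation}\label{congruence}
l_N^m\,f_{\ui+N}\equiv f_{\ui}\pmod\wp\qquad\text{if $N=\deg\wp$ is large enough.}
\end{equation}
By linearity we may take $f=L(\cC)$ with $\cC$ anchored. Let $N>\max_ji_j$. By (\ref{coefficient}), the left-hand side is a sum of products $\prod_s(l_N/l_{d_s})^{n_s}$ in which all $d_s<2N$. By (\ref{l-congruence}), such a product is $\equiv0$ if $d_r<N$, and it is $\equiv\prod_sl_{d_s-N}^{-n_s}$ otherwise. The latter products are exactly the terms of $f_{\ui}$, which proves the claim.

Now let $\sum_{m\leq M}f^{(m)}=0$ with $f^{(m)}\in\cV_m$. For $\wp$ of large degree $N$, (\ref{congruence}) gives
$$0=\sum_{m\leq M}l_N^{M-m}\cdot l_N^mf^{(m)}_{\ui+N}\equiv f^{(M)}_{\ui}\pmod\wp.$$
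An element of $K$ divisible by infinitely many primes is zero. As $\ui$ is arbitrary, $f^{(M)}=0$, and the lemma follows by induction on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
By Lemma \ref{direct} the family is independent over $K$. Its Newton coefficients lie in $K$, so it stays independent over $\CC_\infty$. Lemma \ref{spanning} gives the decomposition.
\end{proof}

\section{Trivial multiple zeta values}\label{trivial}

We first compute the generators, and then prove Theorem C.

\begin{Lemma}\label{xi}
Let $j\in\Sigma$ and $k\geq0$, and let $\cC$ be the array defining $\xi_k(t_j)$. Then $\xi_k(t_j)=L(\cC)$. The value $\xi_k(\theta^{q^i})$ is $(-1)^k$ for $i=k$ and $0$ for the other $i\in\NN$. Finally,
$$\tau_{\{j\}}(\xi_k)=(\theta-\theta^{q^{k+1}})\,\xi_{k+1}.$$
\end{Lemma}

\begin{proof}
By Lemma \ref{depth-one}, $S_d\binom{\{j\}}1=L_d\binom{\{j\}}1$ and $S_d(q^i(q-1))=S_d(q-1)^{q^i}=l_d^{-q^i(q-1)}$. Hence $\xi_k(t_j)=L(\cC)$. The coefficient of $z^{q^k}$ in $e_d$ is $l_d\epsilon_{d,k}$, so (\ref{e-coeff}) yields
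\begin{equation}\label{xi-newton}
\xi_k(t_j)=(-1)^k\sum_{d\geq0}\epsilon_{d,k}b_d(t_j).
\end{equation}
By Lemma \ref{unique}, $\sum_{i\leq d}\epsilon_{d,i}\,\xi_k(\theta^{q^i})=(-1)^k\epsilon_{d,k}$ for all $d$. This system is triangular with non-zero diagonal, and the stated values solve it. The last formula follows from (\ref{xi-newton}), because $\tau_{\{j\}}(b_d)=b_{d+1}$ and $\epsilon_{d,k}^q=(\theta^{q^{k+1}}-\theta)\epsilon_{d+1,k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem C, (1)--(4)]
If $\Sigma=\emptyset$ every element is trivial, and the assertions follow from the product rule of Corollary \ref{span}. We assume that $\Sigma\neq\emptyset$.

(1) By Lemma \ref{xi}, $\xi_{\uk}$ takes the value $(-1)^{|\uk|}$ at $\node$ and vanishes at $\underline\theta^{q^{\ui}}$ for $\ui\neq\uk$. So the $\xi_{\uk}$ are trivial and linearly independent. An interleaving of anchored arrays is anchored, hence $\xi_{\uk}\in\cV_{w(\uk)}$ by Lemma \ref{xi} and (\ref{stuffle}). We may therefore choose the bases of Theorem \ref{basis} so that $\xi_{\uk}\in\mathcal{B}_{w(\uk)}$ for all $\uk$.

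Let $f\in\cZ_\Sigma(K)$ be trivial. Then
\begin{equation}\label{interpolation}
f=\sum_{\uk}(-1)^{|\uk|}f(\node)\,\xi_{\uk}.
\end{equation}
Indeed the sum is finite, and the two sides are Newton series with the same values at all the points $\node$, so Lemma \ref{unique} applies. As $\bigsqcup_m\mathcal{B}_m$ is independent over $\CC_\infty$, (\ref{interpolation}) must be the expansion of $f$ provided by Theorem \ref{basis}. Thus $f(\node)\in\cZ_\emptyset(K)$. If moreover $f\in\cZ_{n,\Sigma}(K)$, then $f(\node)$ lies in $\cZ_{n-w(\uk),\emptyset}(K)$ for $w(\uk)\leq n$, and it is zero for $w(\uk)>n$. Conversely, the elements of $\cZ_{n-w(\uk),\emptyset}(K)\xi_{\uk}$ are trivial and lie in $\cZ_{n,\Sigma}(K)$.

(2) By (1), applied to each $\{j\}$ and to $\Sigma$, multiplication sends the basis $\bigotimes_j\xi_{k_j}(t_j)$ to the basis $\xi_{\uk}$.

(3) The map $\tau_\Sigma$ is additive, and $\tau_\Sigma(cf)=c^q\tau_\Sigma(f)$ for $c\in\CC_\infty$. For $c\in\cZ_{n-w(\uk),\emptyset}(K)$, Lemma \ref{xi} gives
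$$\tau_\Sigma(c\,\xi_{\uk})=c^q\,\xi_{\uk+1}\prod_{j\in\Sigma}(\theta-\theta^{q^{k_j+1}}).$$
This lies in $\cZ^{\triv}_{qn,\Sigma}(K)$, since $c^q\in\cZ_{qn-qw(\uk),\emptyset}(K)$ and $w(\uk+1)=qw(\uk)$.

(4) By Lemma \ref{xi}, $\boldsymbol\tau^k\xi_0\in K^\times\xi_k$, and we apply (1).
\end{proof}

\subsection{Grading structures}\label{gradings}
Chang's theorem \cite[Theorem 2.2.1]{CHA} implies that the sum of the spaces $\cZ_{n,\emptyset}(K)$, $n\geq0$, is direct. Let $\Sigma\neq\emptyset$ and suppose that $\sum_nf_n=0$ with $f_n\in\cZ_{n,\Sigma}(K)$. For $v\in\mathcal{B}_m$, the coefficients of $v$ in the $f_n$ add up to zero and have the distinct weights $n-m$. So they all vanish. Hence $\cZ_\Sigma(K)=\bigoplus_n\cZ_{n,\Sigma}(K)$. With (1) this proves part (5) of Theorem C, and through $\cF_\Sigma$ it gives the grading of $\cL_\Sigma(K)$ in Theorem A. \qed

\subsubsection{An example}
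The coefficient of $z^{q-1}$ in (\ref{generating}), followed by one step of Lemma \ref{spanning}, gives
$$\zeta_A\binom{\{j\}}{q}=L\binom{\{j\}}{q}+L\begin{pmatrix}\emptyset&\{j\}\\ q-1&1\end{pmatrix}=\zeta_A(q-1)\,\xi_0(t_j)-\xi_1(t_j).$$

\subsubsection{Remark}
We have shown that $f(\node)\in\cZ_{n-w(\uk),\emptyset}(K)$ for $f$ trivial of weight $n$. A variant with coefficients in $\FF_p$ is stated in \cite[Corollary 6.13]{GP}. It is not part of Theorem C, and we neither prove nor use it.

\section{Applications to linear relations}\label{relations}

Put $\lambda_j=\lambda_A\binom{\{j\}}1=\sum_dl_d^{-1}X_j^{q^d}$. By (\ref{xi-newton}), $\cF_\Sigma(\xi_{\uk})=(-1)^{|\uk|}\prod_jD_{k_j}^{-1}\lambda_j^{q^{k_j}}$. Applying $\cF_\Sigma$ to (\ref{interpolation}), we obtain
\begin{equation}\label{relation}
\cF_\Sigma(f)=\sum_{\uk}f(\node)\prod_{j\in\Sigma}\frac{\lambda_j^{q^{k_j}}}{D_{k_j}},\qquad f\in\cZ^{\triv}_{n,\Sigma}(K).
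\end{equation}
This is the identity $\cF_\Sigma(f)=\mathcal{E}_\Sigma(f)$ of \cite{GP}. In that paper types may have multiplicities: the substitution $X_j\mapsto X_j^{q^{k_j}}$ turns a multiple polylogarithm of type $\Sigma$ into one whose type contains each $j$ with multiplicity $q^{k_j}$. With this terminology we recover \cite[Theorem B]{GP}.

\begin{Corollary}
Let $f\in\cZ^{\triv}_{n,\Sigma}(K)$ satisfy $f(\node)\neq0$ for some $\uk\neq\underline0$. Then (\ref{relation}) is a non-trivial $K$-linear relation among multiple polylogarithms of weight $n$.
\end{Corollary}

\begin{proof}
The left-hand side lies in $\cL_{n,\Sigma}(K)$ by Theorem A. The term of index $\uk$ on the right is obtained by the above substitution from
$$\cF_\Sigma\Big(f(\node)\prod_{j\in\Sigma}D_{k_j}^{-1}\zeta_A^\dag\binom{\{j\}}{q^{k_j}}\Big),$$
which lies in $\cL_{n,\Sigma}(K)$ by Theorem C, Corollary \ref{span} and Theorem A. Distinct $\uk$ give distinct types, and only $\uk=\underline0$ gives the type $\Sigma$. So a non-zero term with $\uk\neq\underline0$ cannot cancel formally.
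\end{proof}

For instance, $f=\xi_k(t_j)$ and $X_j=1$ give the relation of Lara Rodr\'iguez and Thakur \cite{LT}:
$$\zeta_A(q^k)=(-1)^kD_k\,\zeta_A(1,q-1,\ldots,q^{k-1}(q-1)).$$

\end{document}
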